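\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Exact tight-binding inversion of electronic dispersion in orientationally disordered $A_3$C$_{60}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We solve in closed form the problem of recovering the conduction-band Hamiltonian of $A_3$C$_{60}$, for all orientational phases, from band energies alone. The most general model with first- and second-neighbor hopping has fourteen constants. Under explicit nondegeneracy conditions they follow uniquely from twelve ${\bf k}$ points of two two-molecule crystals, without eigenvectors, a starting guess, or iteration. We also prove that the structures used in the earlier spectral fit cannot determine the Hamiltonian: every parameter set has a twin with identical bands in those structures. For the published K$_3$C$_{60}$ constants, the twins differ by 0.31 eV in another crystal and give different densities of states under merohedral disorder. For these constants we obtain an error bound valid in every orientational configuration.
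\end{abstract}
\maketitle

The conduction states of the alkali fullerides have been described by H\"uckel theory, by density-functional calculations in the local-density approximation (LDA), and more recently by Wannier functions \cite{gelfand,satpathy,erwin,nomura}. Each description leads to a narrow band built from three $t_{1u}$ orbitals per molecule, which is well suited to a tight-binding (TB) treatment. In fcc $A_3$C$_{60}$ such a treatment is especially useful, because each molecule takes one of two orientations, $A$ or $B$, with little long-range order \cite{stephens}. The hopping constants can be extracted from small periodic cells and then applied to large disordered ones. This requires that the small cells actually determine the constants.

Gelfand and Lu \cite{gelfand} introduced an eight-constant nearest-neighbor Hamiltonian for this problem. Yildirim {\it et al.} \cite{yildirim} analyzed its symmetry and, like Mazin {\it et al.} \cite{mazin}, related the band energy to an Ising antiferromagnet. Erwin and Mele \cite{erwin} fitted the eight constants to LDA energies of the layered $A_2B_2$ crystal, by an iteration seeded with the Gelfand--Lu values. They tested the fit on the uniformly oriented crystal, $A_4$. Nomura, Nakamura, and Arita \cite{nomura} later obtained Wannier parameters through second neighbors, finding a second-neighbor amplitude of $-9.4$ meV in K$_3$C$_{60}$, but they ignored orientational disorder. Dick and Dahm \cite{dick} have pointed out that inequivalent TB models can share a band structure, so that a numerical fit may converge to any one of them. To our knowledge, uniqueness has not been examined for the fulleride Hamiltonian.

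In this Report we invert that Hamiltonian exactly, including second-neighbor hopping between both like and unlike molecules. We use two familiar tools: levels at points of high symmetry \cite{slater}, and traces of powers of the Bloch matrix, which are standard invariants in inverse Floquet theory (for related rigidity theorems on periodic potentials, see Refs.~\cite{liu,saburova}). All results concern the TB model. No new first-principles calculation is reported.

We measure lengths in half the cubic lattice constant and energies in $t=14.6$ meV. Let $\sigma_{\bf R}=+1$ for orientation $A$ and $-1$ for $B$, and take orbitals $x,y,z$ along the crystal axes. The Hamiltonian ${\cal H}$ has an on-site energy $\epsilon_0$ and real $3\times3$ hopping matrices $t_{\sigma\sigma'}(\tau)$. A cubic operation $g$ takes $t(\tau)$ to $t(g\tau)=g\,t(\tau)g^T$, and it also exchanges $A$ and $B$ unless it belongs to $T_h$. For nearest neighbors \cite{yildirim},
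\begin{equation}
t_{AA}(1,1,0)=\begin{bmatrix}a&b&0\\b&c&0\\0&0&d\end{bmatrix},\qquad
t_{AB}(1,1,0)=\begin{bmatrix}p&u&0\\v&p&0\\0&0&h\end{bmatrix}.
\label{nn}
\end{equation}
Here $t_{BB}$ is $t_{AA}$ with $a\leftrightarrow c$, and $t_{BA}=t_{AB}^T$. In the Gelfand--Lu notation, $(p,u,v)=(-f,e,-g)$. The values of Ref.~\cite{erwin}, which we call the published set, are
\begin{equation}
\begin{split}
(a,b,c,d)&=(-0.27,\,-2.64,\,2.36,\,-1.65),\\
(p,u,v,h)&=(-1.45,\,2.20,\,3.46,\,-3.89).
\end{split}
\label{pub}
\end{equation}
For $\tau=(2,0,0)$, the mirrors normal to $y$ and $z$ make the matrices diagonal. The mirror $y\leftrightarrow z$ exchanges $A$ and $B$, and inversion gives $t_{BA}=t_{AB}^T$. The general form is therefore
\begin{equation}
t_{AA}={\rm diag}(\ell_1,\ell_2,\ell_3),\quad
t_{BB}={\rm diag}(\ell_1,\ell_3,\ell_2),\quad
t_{AB}=t_{BA}={\rm diag}(\ell_4,\ell_5,\ell_5).
\end{equation}
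With $\epsilon_0$, there are fourteen constants. We abbreviate
\begin{equation}
\begin{gathered}
m,n=\tfrac12(a\pm c),\qquad q,r=\tfrac12(u\pm v),\qquad \bar\ell,w=\tfrac12(\ell_2\pm\ell_3),\\
\lambda=\tfrac12(\ell_1+\ell_2+\ell_3),\qquad \xi=\ell_4+2\ell_5,\qquad \kappa=h+2p+\xi .
\end{gathered}
\end{equation}

Two changes of the constants are matters of convention. Reversing the sign of all orbitals on $B$ molecules reverses $p,u,v,h,\ell_4,\ell_5$. Exchanging the names $A$ and $B$ gives $a\leftrightarrow c$, $u\leftrightarrow v$, $\ell_2\leftrightarrow\ell_3$. Neither affects the bands of a crystal with one $A$ and one $B$ molecule per cell, or the spectrum of the merohedral ensemble, in which the $\sigma_{\bf R}$ are independent and unbiased. We use these conventions to make $p\le0$ and $n\le0$.

We first consider the $A_2B_2$ crystal, whose (001) planes alternate between $A$ and $B$. Write $c_x=\cos k_x$, $s_x=\sin k_x$, $C_x=\cos2k_x$, and so on. Summing over neighbors gives the Bloch matrix $\epsilon_0+4M({\bf k})$, where
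\begin{equation}
M=\begin{bmatrix}D_A&K\\K^T&D_B\end{bmatrix},\qquad
K=\begin{bmatrix}
c_z(hc_y+pc_x)&0&-vs_xs_z\\
0&c_z(pc_y+hc_x)&-us_ys_z\\
-us_xs_z&-vs_ys_z&pc_z(c_x+c_y)
\end{bmatrix},
\label{bloch}
\end{equation}
\begin{equation}
\begin{split}
D_A={}&\begin{bmatrix}ac_xc_y&-bs_xs_y&0\\-bs_xs_y&cc_xc_y&0\\0&0&dc_xc_y\end{bmatrix}\\
&+\tfrac12\,{\rm diag}\big(\ell_1C_x+\ell_3C_y+\ell_2C_z,\ \ell_2C_x+\ell_1C_y+\ell_3C_z,\ \ell_3C_x+\ell_2C_y+\ell_1C_z\big).
\end{split}
\end{equation}
The block $D_B$ is $D_A$ with $a\leftrightarrow c$ and $\ell_2\leftrightarrow\ell_3$. Table~\ref{points} lists the eigenvalues of $M$ at the points we need.

Reversing the $z$ orbital on both molecules changes Eq.~(\ref{bloch}) only by
\begin{equation}
(u,v)\rightarrow(-u,-v).
\label{twin}
\end{equation}
We call the resulting parameter set the {\it twin}. In the notation of Ref.~\cite{yildirim} it is $B\leftrightarrow E$, $Y\rightarrow-Y$. The twins have the same $A_2B_2$ energies and orbital weights at every ${\bf k}$. They also have the same $A_4$ bands, which do not involve $u$ or $v$. Hence no fit to these two crystals can separate them. Equation~(\ref{twin}) is not a gauge transformation of a general configuration, because there the $z$ reversal would also change the sign of $b$ on some bonds.

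Call a parameter set {\it nondegenerate} if $M$ has four distinct eigenvalues at each of ${\bf k}_1$ and ${\bf k}_3$, and none of
\[
n,\quad b,\quad u,\quad v,\quad q,\quad \kappa,\quad h-p,\quad h+2p,\quad \sqrt2\,n-3w
\]
vanishes. The first condition implies $hp\ne0$. Almost every set is nondegenerate, including those of Refs.~\cite{gelfand,erwin}. Our first result is that there is no ambiguity beyond the twin.

{\it Suppose a real parameter set has the same $A_2B_2$ energies at ${\bf k}_1,\dots,{\bf k}_8$ as a nondegenerate set. Then, up to the two conventions, its twelve constants other than $\ell_4,\ell_5$ are those of that set or of its twin.}

The proof is an explicit inversion. Let $\mu_i=(E_i-\epsilon_0)/4$ and $S_j({\bf k})=\sum_{i=1}^6(\mu_i-\mu_0)^j$, with the offset $\mu_0$ of Table~\ref{points}.

(1) The mean energy is $\epsilon_0+4\lambda/3$ at ${\bf k}_3$ and $\epsilon_0-4\lambda$ at ${\bf k}_6$. This gives $\epsilon_0$ and $\lambda$.

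(2) At ${\bf k}_1$ and ${\bf k}_3$, every parameter set has two doublets and two singlets. Since four distinct values occur, multiplicity identifies which are which. The centers and splittings give $m,\rho_+,d,|p|$ at ${\bf k}_1$, and then $\ell_1,|h|,\bar\ell,w^2$ at ${\bf k}_3$.

(3) From $S_2({\bf k}_2)=4m^2+2d^2+4\rho_-^2$ we obtain $\rho_-^2$, and so
\begin{equation}
hp=\tfrac14(\rho_+^2-\rho_-^2),\qquad n^2=\rho_+^2-(h+p)^2 .
\end{equation}
With the conventions, this fixes $p,h,a,c$.

(4) The relation $S_2({\bf k}_4)=4(m-\bar\ell)^2+4(n-w)^2+2(d-\ell_1)^2$ gives $nw$, and hence $w$. All diagonal elements of $M$ are now known at every ${\bf k}$.

(5) The relation $S_2({\bf k}_5)=2(\ell_1^2+\ell_2^2+\ell_3^2+u^2+v^2)$ gives $u^2+v^2$. At ${\bf k}_7$ the only off-diagonal couplings are $-v/\sqrt2$ between orbitals $xA$ and $zB$, and $-u/\sqrt2$ between $zA$ and $xB$. Denoting diagonal elements by a single index,
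\begin{equation}
S_3({\bf k}_7)=\sum_iM_i^3+\tfrac32\left[v^2(M_{xA}+M_{zB})+u^2(M_{zA}+M_{xB})\right].
\end{equation}
The two sums in parentheses differ by $\sqrt2\,n-3w\neq0$, so $u^2$ and $v^2$ follow separately.

(6) At ${\bf k}_8$ the only loop of nonzero couplings is $xA$--$xB$--$zA$--$zB$--$xA$. Its product is $hpuv/4$, and it occurs eight times in ${\rm Tr}\,M^4$. Thus $S_4({\bf k}_8)$ equals $2hpuv$ plus terms that contain only diagonal elements and $h^2,p^2,u^2,v^2$. This gives $uv$, and so $(u,v)$ up to a common sign.

(7) The last constant is $b=-S_3({\bf k}_6)/(12uv)$.

Every quantity by which we divide is fixed by an earlier step. The argument therefore applies to any real set with the given energies, whether or not it is assumed nondegenerate. This completes the proof.

The missing information is supplied by a second two-molecule crystal, with $\sigma_{\bf R}=(-1)^{(x+y+z)/2}$. Its (111) planes alternate between $A$ and $B$, as in the $L1_1$ alloy structure, and all its second-neighbor pairs are unlike. Our second result is the following.

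{\it If the $L1_1$ energies also agree at ${\bf k}/\pi=(0,0,0)$, $(1,0,0)$, $(\frac12,0,0)$, and $(\frac12,1,0)$, then all fourteen constants agree, up to the two conventions. The Hamiltonian of every orientational phase is thereby determined.}

The Bloch matrix is $\epsilon_0+2M'$, where $M'$ has the block form of Eq.~(\ref{bloch}) with
\begin{equation}
\begin{split}
D'_A&=\sum_{\rm cyc}\cos(k_x-k_y)\,t_{AA}(1,-1,0),\\
K'&=\sum_{\rm cyc}\left[\cos(k_x+k_y)\,t_{AB}(1,1,0)+C_x\,t_{AB}(2,0,0)\right].
\end{split}
\end{equation}
The sums run over simultaneous cyclic permutations of ${\bf k}$ and $\tau$, and $D'_B$ contains $t_{BB}$. Both $D'_A$ and $D'_B$ are already known. The off-diagonal elements of $K'$ enter ${\rm Tr}\,M'^2$ only through $u^2+v^2$. The energies therefore give $Q({\bf k})=\sum_\alpha (K'_{\alpha\alpha})^2$. At the four points, in order,
\begin{align*}
Q_1&=3(\xi+h+2p)^2, & Q_2&=(\xi+h-2p)^2+2(\xi-h)^2,\\
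Q_3&=(\xi-2\ell_4+h)^2+2(\ell_4+p)^2, & Q_4&=(\xi-2\ell_4-h)^2+2(\ell_4-p)^2 .
\end{align*}
The differences are linear in the unknowns, and give
\begin{equation}
\xi=\frac{Q_1-Q_2-8p(p+2h)}{8(h+2p)},\qquad
\ell_4=\frac{Q_3-Q_4-4h\xi}{8(p-h)} .
\end{equation}
This fixes $\ell_4,\ell_5$, and $\kappa$. At $\Gamma$ all blocks of $M'$ are circulant. With $s=a+c+d$, its eigenvalues are
\begin{equation}
s-2b\pm(\kappa+2q),\qquad s+b\pm\sqrt{(\kappa-q)^2+3r^2}\quad\text{(each twice)}.
\label{gamma}
\end{equation}
The sum of their cubes is $-72\,b\kappa q$ plus known terms even in $q$ and $r$. Since $b\kappa q\ne0$, this selects one twin and completes the proof.

The difference between the twins is large. For the published set, with $\epsilon_0=\ell_i=0$, Eq.~(\ref{gamma}) gives the energies
\begin{equation}
\begin{array}{lllll}
\text{published:}&14.96\ (\text{twice}),&13.70,&9.18,&-23.76\ (\text{twice});\\
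\text{twin:}&36.34,&3.82\ (\text{twice}),&-12.62\ (\text{twice}),&-13.46 .
\end{array}
\label{levels}
\end{equation}
The highest levels differ by $21.4\,t=0.31$ eV, although both sets fit the LDA energies of Ref.~\cite{erwin} equally well.

We next ask how errors in the energies affect the constants. Each step above is smooth near a nondegenerate set, so small errors propagate at most linearly. For the nearest-neighbor model, $\epsilon_0=\ell_i=0$, the bound can be made explicit and global.

{\it Let a real nearest-neighbor set reproduce the ordered energies of the published set to within $\varepsilon\le t$, at ${\bf k}_1,\dots,{\bf k}_9$ of $A_2B_2$ and at $\Gamma$ of $L1_1$. Then, up to the conventions, each of its constants is within $\varepsilon/4$ of Eq.~(\ref{pub}). In every orientational configuration, the two Hamiltonians differ in norm by at most $5\varepsilon$.}

Put $\delta=\varepsilon/4\le\frac14$. By Table~\ref{points}, the levels at ${\bf k}_4$, ${\bf k}_5$, and ${\bf k}_9$ are now the constants themselves. They fix the unordered values $\{a,c,d\}$, $\{|u|,|v|\}$, and $|b|$ to within $\delta$. The levels at ${\bf k}_3$ do the same for $|h|$ and $|p|$. These two cannot be confused, since $|p|$ is the doublet and $|h|-|p|>2\delta$. The trial set thus lies within $\delta$ of a candidate obtained from Eq.~(\ref{pub}) by permuting $a,c,d$, possibly exchanging $u,v$, and changing signs of $b,p,u,v,h$. We apply the conventions so that the candidate has $p,n<0$.

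An eigenvalue of a symmetric matrix moves by at most the largest absolute row sum of a perturbation. Replacing the trial set by the candidate therefore moves the eigenvalues of $M$ by at most $3\delta$ at ${\bf k}_1$, $2\delta$ at ${\bf k}_6$, and $\sqrt2\,\delta$ at ${\bf k}_7$ and ${\bf k}_8$. Adding the assumed error $\delta$ gives the tolerances in Table~\ref{tests}. The rows of that table, taken in order, exclude every candidate except the published set and its twin.

In any configuration, a row of ${\cal H}$ has twelve entries that conserve the orbital index and eight that change it. Changing each constant by at most $\delta$ thus changes ${\cal H}$ by at most $20\delta=5\varepsilon$ in norm. If the candidate were the twin, the highest levels in Eq.~(\ref{levels}) could differ by at most $6\varepsilon\le6t$, rather than $21.4\,t$. So the candidate is the published set, and both claims follow. The factor $1/4$ is optimal, since shifting $b$ alone by $\varepsilon/4$ moves none of the tested levels by more than $\varepsilon$.

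Finally, we turn to disorder and orientational ordering. We remain in the nearest-neighbor model and express moments of the density of states (DOS) as sums over closed walks \cite{cyrot}. Let $\nu$ be the fraction of unlike bonds. The second moment is a sum over bonds, and so is linear in $\nu$.

The third moment is a sum over triangles. The 48 cubic operations act freely, and hence transitively, on the 48 triangles at the origin whose vertex at the origin differs in orientation from the other two. (The only nontrivial operation fixing such a triangle is a diagonal mirror, which exchanges $A$ and $B$.) All mixed triangles therefore have equal weight, and the same argument applies to uniform ones. A mixed triangle has two unlike bonds, so a fraction $3\nu/2$ of the triangles is mixed. Writing $\langle{\cal H}^j\rangle$ for the trace per molecule, every periodic configuration obeys
\begin{equation}
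\langle{\cal H}^j\rangle=\left(1-\tfrac32\nu\right)\langle{\cal H}^j\rangle_{A_4}+\tfrac32\nu\,\langle{\cal H}^j\rangle_{A_2B_2},\qquad j\le3 .
\label{ising}
\end{equation}
In particular, the twins have the same moments through third order.

Let $\Phi$ be the part of $\langle{\cal H}^4\rangle$ that changes sign under Eq.~(\ref{twin}). Denote the orbital-diagonal blocks of ${\cal H}$ by $\Delta_x,\Delta_y,\Delta_z$, and the $xy$ block by $W$. The bonds fall into three families, parallel to the $xy$, $yz$, and $zx$ planes. The block $W$ is nonzero only on the $xy$ family, where its element from ${\bf R}$ is $\tau_x\tau_y b$ for a like bond and $\tau_x\tau_y(q+r\sigma_{\bf R})$ for an unlike bond. By Eq.~(\ref{nn}), the elements of $\Delta_x$ and $\Delta_y$ on (like; unlike) bonds are
\[
\begin{array}{c|ccc}
&xy&zx&yz\\ \hline
\Delta_x&(m+n\sigma;\,p)&(m-n\sigma;\,p)&(d;\,h)\\
\Delta_y&(m-n\sigma;\,p)&(d;\,h)&(m+n\sigma;\,p)
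\end{array}
\]

For a walk to close, its numbers of steps in the three families must have equal parity. With four steps, all three numbers are even. The numbers of orbital-changing steps in the three families must also have equal parity. They cannot all be odd, since that would require six steps. A walk therefore changes orbital zero, two, or four times. It also crosses an even number of unlike bonds, so walks with four changes do not contribute to $\Phi$. What remains is
\begin{equation}
\Phi=4\sum_{\rm cyc}\left\langle\Delta_x^2WW^T+\Delta_y^2W^TW+\Delta_xW\Delta_yW^T\right\rangle_{\rm odd},
\label{phi}
\end{equation}
with both $\Delta$ steps in the same family. In the first two terms, an odd contribution arises only when the two sites joined by $\Delta^2$ have opposite orientations. For the merohedral ensemble, the contributions to the bracket, divided by $b$, are of four kinds.

(i) In the first two terms, the two sites are separated by $(\pm2,\pm2,0)$. There are four such separations, each unlike with probability $\frac12$, and each term has mean weight $p(mq-nr)$. The total is $4p(mq-nr)$.

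(ii) In the first two terms, the two sites are second neighbors in the $xy$ plane. For an unlike pair along $x$, the terms have mean weights $-(8pmq-2pnr)$ and $-(4pmq-2pnr+4dhq)$. Along $y$ these are exchanged. The total is $-8(3pmq-pnr+dhq)$.

(iii) In the third term, the $\Delta$ steps lie in the $zx$ or $yz$ family. Such a walk visits four distinct sites. The number of walks per family, counted with the signs $\tau_x\tau_y$, is the zone average of $(4c_xc_z)^2(4s_xs_y)^2$, which is 8. A walk is odd when one site differs from the other three, and its weights in these eight of the sixteen patterns sum to $4[h(mq-nr)+pdq]$. The total for the two families is $4[h(mq-nr)+pdq]$.

(iv) In the third term, all steps lie in the $xy$ family. Squares have signed count $8$, and paths along two distinct bonds have signed count $-8$. Both have mean odd weight $\frac12p(mq+nr)$, so they cancel.

Adding these and multiplying by $12b$ gives the exact disorder average
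\begin{equation}
\overline\Phi=48\,b\left[q\,(hm+pd-5pm-2dh)+nr\,(p-h)\right].
\end{equation}
For the published set $\overline\Phi\approx2.2\times10^3\,t^4$, and the twin has the opposite value. The two sets therefore give different DOS for the merohedrally disordered crystal.

The same expansion identifies all structures that hide the sign.

{\it In every periodic configuration other than $A_4$ and $A_2B_2$ (and their symmetry equivalents), the twins have different DOS for almost all values of the constants.}

It suffices to show that $\Phi$ is not the zero polynomial. Suppose there are $\nu_2>0$ unlike second-neighbor pairs per molecule, and set $a=c=p=r=0$. Only the $dh$ term of (ii) survives, and Eq.~(\ref{phi}) gives $\Phi=-64\,\nu_2\,bqdh$. If instead $\nu_2=0$, each of the four simple-cubic sublattices is uniform, and the structure is $A_4$, $A_2B_2$, or $A_3B$. In $A_3B$ only (iii) contributes. Each such walk visits all four sublattices, with the minority site equally often in each position, so
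\begin{equation}
\Phi_{A_3B}=96\,b\,[h(mq-nr)+pdq].
\end{equation}
This polynomial is nonzero, which completes the proof. For the published set its value is about $3.8\times10^2\,t^4$.

These results bear on the earlier work in several ways. (1) They do not show that the published sign of $(u,v)$ is wrong. It agrees with the H\"uckel seed, but it is not supplied by the LDA energies, and the transferability test on $A_4$ is blind to it. The $\Gamma$-point levels of $L1_1$ provide an independent test. (2) Of the three crystals whose kinetic energies were compared in Ref.~\cite{erwin}, $A_3B$ has a DOS that depends on this sign, while the other two do not. (3) By Eq.~(\ref{ising}), the nearest-neighbor Ising form of Refs.~\cite{yildirim,mazin} is exact for the first three moments, with the ideal ratio $4/3$ between $A_2B_2$ and $A_3B$ relative to $A_4$. Departures from it can begin only at the fourth moment, where the twins also separate. (4) Real bands contain longer-range terms, which our formulas absorb into the fourteen constants. The energies at other ${\bf k}$ points then test the truncation.

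In summary, the energies of two two-molecule crystals determine the first- and second-neighbor Hamiltonian of $A_3$C$_{60}$ for all orientational phases, explicitly and, for nondegenerate constants, uniquely. The $A_2B_2$ crystal alone leaves open the two unlike second-neighbor constants and exactly one physical sign.

\begin{table}[h]
\caption{Eigenvalues $\mu$ of the $A_2B_2$ matrix $M({\bf k})$, relative to an offset $\mu_0$. Each value in square brackets occurs twice, and $\rho_\pm^2=n^2+(h\pm p)^2$. The point ${\bf k}_9$ is used only for the error bound.}
\label{points}
\begin{ruledtabular}
\begin{tabular}{llcl}
&${\bf k}/\pi$&$\mu_0$&$\mu-\mu_0$\\ \hline
${\bf k}_1$&$(0,0,0)$&$\lambda$&$[m\pm\rho_+]$, $d\pm2p$\\
${\bf k}_2$&$(1,0,0)$&$\lambda$&$[-m\pm\rho_-]$, $[-d]$\\
${\bf k}_3$&$(\frac12,0,0)$&$\lambda$&$[-\bar\ell\pm\sqrt{p^2+w^2}\,]$, $-\ell_1\pm h$\\
${\bf k}_4$&$(0,0,\frac12)$&$\lambda$&$[a-\ell_2]$, $[c-\ell_3]$, $[d-\ell_1]$\\
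${\bf k}_5$&$(\frac12,0,\frac12)$&$-\lambda$&$[\ell_1]$, $\ell_2\pm u$, $\ell_3\pm v$\\
${\bf k}_6$&$(\frac12,\frac12,\frac12)$&$-\lambda$&$[\text{roots of }\zeta^3-(b^2+u^2+v^2)\zeta+2buv]$\\
${\bf k}_7$&$(\frac14,0,\frac12)$&$0$&see step (5)\\
${\bf k}_8$&$(\frac12,0,\frac14)$&$0$&see step (6)\\
${\bf k}_9$&$(\frac12,\frac12,0)$&$-\lambda$&$[\bar\ell\pm\sqrt{b^2+w^2}\,]$, $[\ell_1]$
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[h]
\caption{Exclusion of the discrete candidates in the error bound. Each row assumes that the preceding alternatives have been excluded. Levels are eigenvalues of $M$, counted from the top with multiplicity. For $\ell_i=0$, the levels of $\sqrt2\,M({\bf k}_7)$ are $a$, $c$, and the eigenvalues of $\left[\begin{smallmatrix}a&v\\v&d\end{smallmatrix}\right]$ and $\left[\begin{smallmatrix}c&u\\u&d\end{smallmatrix}\right]$. Those of $\sqrt2\,M({\bf k}_8)$ are $\pm p$ and plus or minus the singular values of $\left[\begin{smallmatrix}h&v\\u&p\end{smallmatrix}\right]$.}
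\label{tests}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Alternative&Point&Level&Published&Candidate&Tolerance\\ \hline
$hp<0$&${\bf k}_1$&first&6.54&$\le5.26$&1.00\\
$d$ exchanged with $a$ or $c$&${\bf k}_1$&third&1.25&$\ge2.63$&1.00\\
$|u|$ and $|v|$ exchanged&${\bf k}_7$&first&2.36&3.08&0.61\\
$uv<0$&${\bf k}_8$&third&0.24&1.03&0.61\\
$b>0$&${\bf k}_6$&first&5.57&3.51&0.75
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
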